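\documentclass[prd,nofootinbib]{revtex4-2}
\usepackage{bm}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\E}{{\cal E}}
\newcommand{\B}{{\cal B}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\J}{{\cal J}}
\newcommand{\GS}{\Gamma_{\rm S}}
\newcommand{\GK}{\Gamma_{\rm K}}
\newcommand{\GM}{\Gamma_{\rm M}}
\newcommand{\re}{\mathop{\rm Re}}
\begin{document}
\title{Tidal heating and torquing of a small black hole on an arbitrary
geodesic of a large Kerr black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We obtain in closed form, to leading order in the mass ratio, the tidal
heating and torquing of a small black hole that follows any timelike
geodesic of a large Kerr black hole. The orbit may be eccentric,
inclined, unbound, or plunging, no expansion is made in velocity or field
strength, and the spin of the small hole may point in any direction.
Earlier results of this kind were confined to circular equatorial orbits.
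When such an orbit is stable, the relativistic factors that multiply the
Newtonian rates do not exceed $20/9$. We determine how large these factors
can be in general. Over all bound orbits and all spins, the least upper
bound is $1378$ for the heating of a nonrotating hole and $97$ for the
torquing of a rapidly rotating one. For the time-averaged heating of a
nonrotating hole it is $3642411\sqrt3/16384\simeq385.06$. We also give
sharp bounds for scattering orbits of every energy. The calculation rests
on an exact Newtonian description of a Kerr geodesic and its tidal field
in a parallel-transported frame.
\end{abstract}
\maketitle

\section{Introduction and summary}

A black hole with a companion exchanges energy and angular momentum with
the tidal field through its horizon. When the field varies slowly, the
exchange is known in terms of the tidal moments
\cite{poisson:04,cpy:13,cpy:16,glr:21,saketh:23}, and the remaining task
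is to evaluate it along the orbit. For noncircular motion this has been
done in weak-field expansions. Post-Newtonian results reach relative
1.5PN order for planar orbits \cite{saketh:23,chiaramello:25}, and
eccentric, precessing orbits have been treated at leading order
\cite{alvaro:26}. Scattering has been treated at leading post-Minkowskian
order \cite{gr:20,jones:24,bautista:24,cipriani:26,bautista:26}. In the
strong field, absorption by the \emph{larger} member of an
extreme-mass-ratio binary has been computed numerically on noncircular
orbits \cite{gamba:26}.

This paper deals with the \emph{smaller} member. Its mass $m$ is much less
than the mass $M$ of its companion, so the tide is weak and slow on the
scale $m$ even when the orbit is fully relativistic. Comeau and Poisson
\cite{comeau:09} used this fact to compute the rates to all orders in the
velocity, for circular orbits in the equatorial plane and for spins
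perpendicular to that plane. They found that the relativistic corrections
are bounded by $20/9$ on stable orbits, and that at the innermost one they
are independent of the spin of the large hole. We know of no strong-field
result for other orbits. Here we remove the restrictions on the orbit and
on the spin direction, and we find the sharp bounds that take the place of
$20/9$.

The large hole has Kerr parameter $a=\Xi M$, with $0\le\Xi\le1$. The small
hole follows a geodesic with specific energy $E$, specific angular momentum
$L_z$, and Carter constant $K$. In Boyer-Lindquist coordinates we set
\begin{equation}
V:=\sqrt{M/r},\qquad y:=-a\cos\theta,\qquad \Sigma:=r^2+y^2,\qquad
C:=a(L_z-aE).
\end{equation}
With an overdot denoting a derivative with respect to proper time $\tau$,
the motion obeys \cite{carter:68}
\begin{subequations}
\label{geo}
\begin{align}
\Sigma^2\dot r^2&=R(r):=(Er^2-C)^2-\Delta\,(r^2+K),
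\qquad \Delta:=r^2-2Mr+a^2,\\
\Sigma^2\dot y^2&=\Theta(y):=(K-y^2)(a^2-y^2)-(C+Ey^2)^2.
\end{align}
\end{subequations}
We call a geodesic \emph{nonplunging} if its periapsis $r_p:=\inf r$ lies
outside the event horizon, and \emph{bound} if in addition $E<1$.

Our starting point is a description of the tide in a frame that is
parallel-transported with the small hole. In this frame there are two
three-vectors $\bm X$ and $\bm L$ such that, with $\bm Z:=\bm X+i\bm L$ and
$\zeta:=r+iy$,
\begin{equation}
\dot{\bm L}=0,\qquad \bm Z\cdot\bm Z=\zeta^2,\qquad
\ddot{\bm X}=-\re\frac{M\bm Z}{\zeta^3},\qquad
\E_{ab}+i\B_{ab}=M\Bigl(\frac{\delta_{ab}}{\zeta^3}
-\frac{3Z_aZ_b}{\zeta^5}\Bigr).
\label{newton}
\end{equation}
Here $\E_{ab}$ and $\B_{ab}$ are the electric and magnetic tidal moments.
These are Newton's equation of motion and Newton's tidal tensor for a mass
$M$ at the imaginary position $-i\bm L$, and they are exact. With
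$\bm U:=\dot{\bm X}$ we have
\begin{equation}
L^2=K,\qquad U^2=E^2-1+\frac{2Mr}{\Sigma},\qquad
\J:=\bm L\cdot(\bm X\times\bm U)=EK+C.
\label{integrals}
\end{equation}
When $K>0$ we may take $\bm L=(0,0,\sqrt K)$, and then
\begin{equation}
\bm X=\Bigl(\rho\cos\Phi,\ \rho\sin\Phi,\ \frac{ry}{\sqrt K}\Bigr),\qquad
\rho^2=\frac{(r^2+K)(K-y^2)}{K},\qquad
\dot\Phi=\frac{\J}{\sqrt K\rho^2}.
\label{explicit}
\end{equation}

The parallel frame, the angle $\Phi$, and the electric tidal tensor on a
generic geodesic are due to Marck \cite{marck:83}; the magnetic tensor is
given in Ref.~\cite{camilloni:23}. The potential in Eq.~(\ref{newton}) is
that of Euler's problem with imaginary centers, which is well known as an
\emph{analogue} of the Kerr field with ring radius $a$
\cite{will:09,glampedakis:13,eleni:20}. In Eq.~(\ref{newton}) the ring
radius is $\sqrt K$ instead. We have not seen this exact form of the
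equation of motion stated before, although it follows in a few lines from
standard identities.

The rates involve the combinations
\begin{subequations}
\begin{align}
N&:=\frac{X^2+L^2}{\Sigma}=1+\frac{2(K-y^2)}{\Sigma}\ge1,\qquad
p_\pm:=25N^2\pm20N-1,\\
\bm T&:=N\,\bm X\times\bm U+\frac{2}{\Sigma}
\bigl[(5N+1)\,r\dot y-(5N-1)\,y\dot r\bigr]\,\bm X\times\bm L.
\end{align}
\end{subequations}
For a nonrotating small hole, the mass and the angular-momentum vector
evolve according to
\begin{subequations}
\label{Schw}
\begin{align}
\frac{dm}{d\tau}&=\frac{32}{5}\Bigl(\frac mM\Bigr)^6V^{18}\,\GS,\qquad
\GS=\frac{r^8}{V^2\Sigma^4}
\Bigl(NU^2+\tfrac12p_-\dot r^2+\tfrac12p_+\dot y^2\Bigr),\\
\frac{d\bm j}{d\tau}&=\frac{32}{5}\,\frac{m^6M^2}{\Sigma^4}\,\bm T.
\end{align}
\end{subequations}

A rapidly rotating small hole is one whose angular velocity far exceeds
the frequencies of the tide. We write its spin as $\bm j=\chi m^2\bm s$,
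with $\chi>0$. The unit vector $\bm s$ is arbitrary, and at leading order
it is constant in the parallel frame. With $q:=\bm s\cdot\bm Z/\zeta$ and
$\beta:=15\chi^2/(4+12\chi^2)<1$, we obtain
\begin{subequations}
\label{Kerr}
\begin{align}
\frac{dj}{d\tau}&=-\frac85\,\frac{m^5}{M^4}\,\chi(1+3\chi^2)V^{12}\,\GK,\\
\frac{dm}{d\tau}&=-\frac85\Bigl(\frac mM\Bigr)^5\chi(1+3\chi^2)V^{15}\,\GM,\\
\GK&=\frac{r^6}{\Sigma^3}\Bigl[2\bigl(N-|q|^2\bigr)^2-|1-q^2|^2
+(1-\beta)|q|^2\bigl(N-|q|^2\bigr)\Bigr],\\
\GM&=\frac{r^7}{V\Sigma^4}\bigl(\bm s\cdot\bm T-\beta W\bigr),
\end{align}
\end{subequations}
where
\begin{equation}
W:=|q|^2\,\bm s\cdot(\bm X\times\bm U)+\frac2\Sigma
\Bigl[(\bm s\cdot\bm U)(\bm s\cdot\bm L)+5|q|^2(r\dot y-y\dot r)\Bigr]
\bm s\cdot(\bm X\times\bm L).
\end{equation}

Equations (\ref{Schw}) and (\ref{Kerr}) hold on every timelike geodesic,
to leading order in $m/M$ with the geodesic held fixed. The flux formulas
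behind them were derived for time averages, and by a ``rate'' we mean the
local expression that is averaged. Its integral is the net change in a
scattering event, and its mean is the secular drift on a bound orbit. For
a nonrotating hole, $dm/d\tau$ also gives the instantaneous growth of the
horizon \cite{poisson-vlasov:10}.

Some signs are fixed by these equations. We prove that $\J>0$ on every
nonplunging geodesic. Since $\bm L\cdot\bm T=N\J$, a nonrotating hole is
then spun up along $\bm L$ at every point of its orbit. A rapidly rotating
hole never gains angular momentum. If $\bm s$ is parallel to $\bm L$, then
$\bm s\cdot\bm T-\beta W=(N-\beta|q|^2)\J/\sqrt K$, which is positive
because $|q|^2\le N$, and the hole loses mass at every point. If $\bm s$ is
antiparallel to $\bm L$, it gains mass.

We turn to the size of the relativistic factors. Let $E_*:=\max(E,1)$ and
$N_*:=8E_*^2-1$. On every nonplunging geodesic, and for all $\Xi$, $\chi$,
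and $\bm s$,
\begin{subequations}
\label{bounds}
\begin{align}
V^2\GS&<N_*(E_*^2-1+2V^2)
+\tfrac12(25N_*^2+20N_*-1)(3E_*^2-3+2V^2),\label{boundS}\\
0\le\GK&<2N_*^2-1,\label{boundK}\\
|\GM|&\le\sqrt{\GS\GK}.\label{boundM}
\end{align}
\end{subequations}
The first two upper bounds are sharp for each $E\ge1$, and also for the
class of bound orbits as a whole. They are approached on inclined orbits
near the horizon of an extremal hole. The resulting numbers are collected
in Table~\ref{tab}, together with those for stable spherical orbits
(constant $r$, any inclination). For bound orbits Eq.~(\ref{boundM}) gives
$|\GM|<365.7$. The value $446\sqrt6/3\simeq364.16$ is approached for every
$\chi$, so this bound is within half a percent of the best possible.

\begin{table}[h]
\caption{Least upper bounds on the relativistic factors, over all spins of
the large hole.}
\label{tab}
\begin{ruledtabular}
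\begin{tabular}{llcc}
Orbits & Spin of small hole & $\GS$ & $\GK$\\
\hline
stable, circular, equatorial \cite{comeau:09} & normal to the orbit
& $20/9$ & $(20-4\beta)/9$\\
stable, spherical & any direction & $151/2$ & $17$\\
all bound orbits & any direction & $1378$ & $97$
\end{tabular}
\end{ruledtabular}
\end{table}

An inclined orbit does not remain at the point where the tide is
strongest, so the mean rate satisfies a stronger inequality. On every bound
geodesic, resonant or not, the long-term proper-time average for a
nonrotating hole obeys
\begin{equation}
\Bigl\langle\frac{dm}{d\tau}\Bigr\rangle\le
\frac{32}{5}\Bigl(\frac mM\Bigr)^6\Bigl(\frac{M}{r_p}\Bigr)^{9}\,\Gamma_*,
\qquad
\Gamma_*=\frac{3642411\sqrt3}{16384}\simeq385.06,
\label{mean}
\end{equation}
and no smaller constant will do. The mean rates of a rotating hole are
bounded by Eqs.~(\ref{bounds}), but we have not determined their best
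constants.

The independence of $\Xi$ observed in Ref.~\cite{comeau:09} extends to the
whole equatorial separatrix. At the whirl radius of the separatrix orbit
with eccentricity $e$, and with $\bm s$ along $\bm L$,
\begin{equation}
\GS=\frac{4(5+e)}{(3-e)^2},\qquad
\GK=\GM=\GS-\frac{4\beta(1+e)}{(3-e)^2},
\label{separatrix}
\end{equation}
for every $\Xi$. The innermost stable circular orbit is the case $e=0$.

Circular equatorial orbits therefore understate the possible relativistic
enhancement, by a factor of about $620$ in the local heating of a
nonrotating hole and about $173$ in the mean. The conclusion of
Ref.~\cite{comeau:09}, that relativity cannot make up for a small mass
ratio, nevertheless holds on all nonplunging orbits. Equations
(\ref{bounds}) limit $|dm/d\tau|$ to a constant times $(E_*m/M)^6$ without
spin and $(E_*m/M)^5$ with spin. These are small unless the energy of the
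small hole is comparable to $M$, in which case it is no longer a test body.
The next section contains the proofs.

\section{Derivations}

\subsection{Tidal moments}

Carter's orthonormal coframe is
\begin{equation}
\omega^0=\sqrt{\frac\Delta\Sigma}\,(dt-a\sin^2\theta\,d\phi),\quad
\omega^1=\sqrt{\frac\Sigma\Delta}\,dr,\quad
\omega^2=\sqrt\Sigma\,d\theta,\quad
\omega^3=\frac{\sin\theta}{\sqrt\Sigma}\bigl[(r^2+a^2)d\phi-a\,dt\bigr].
\end{equation}
Let $F:=\omega^0\wedge\omega^1+i\,\omega^2\wedge\omega^3$ and
$\xi:=\partial_t$, and split $\zeta F=h+if$ into real and imaginary parts.
Then $h$ is the principal tensor and $f$ is the Killing-Yano tensor. We use
the standard identities \cite{frolov:17,compere:23}
\begin{equation}
\nabla_\gamma h_{\mu\nu}=g_{\gamma\mu}\xi_\nu-g_{\gamma\nu}\xi_\mu,\qquad
\nabla_{(\gamma}f_{\mu)\nu}=0,\qquad
\nabla_\mu\xi_\nu=M\re\bigl(F_{\mu\nu}/\zeta^2\bigr).
\label{identities}
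\end{equation}
We also use the fact that an observer at rest in Carter's frame measures
\begin{equation}
\Q_{ab}:=\E_{ab}+i\B_{ab}=M\zeta^{-3}\,{\rm diag}(-2,1,1).
\end{equation}
The sign of $\B_{ab}$ is chosen so that $\Q_{ab}$ has the same duality as
$F$; the rates do not depend on this choice. The tensors $F$, $\xi$, and the
curvature are regular at the horizon, so plunging orbits are covered.

Let $u^\mu$ be the velocity of the geodesic, and define
$n_\nu:=u^\mu F_{\mu\nu}$ and $Z_\nu:=\zeta n_\nu$. These vectors are
orthogonal to $u^\mu$, and we regard them as three-vectors in the parallel
frame. Because $F_{\mu\gamma}F_\nu{}^\gamma=-g_{\mu\nu}$, we have
$\bm n\cdot\bm n=1$ and $\bm Z\cdot\bm Z=\zeta^2$. The imaginary part
$L_\nu=u^\mu f_{\mu\nu}$ is parallel-transported, and its square is Carter's
constant. For the real part $X_\nu=u^\mu h_{\mu\nu}$,
Eqs.~(\ref{identities}) give
\begin{equation}
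U_\nu=\frac{DX_\nu}{d\tau}=-(\xi_\nu-Eu_\nu),\qquad
\frac{DU_\nu}{d\tau}=-u^\mu\nabla_\mu\xi_\nu=-M\re\frac{n_\nu}{\zeta^2}.
\end{equation}
This is the equation of motion in Eq.~(\ref{newton}), and it shows that
$U^2=E^2+\xi\cdot\xi=E^2-1+2Mr/\Sigma$.

Under a change of observer, $n_a$ and $\Q_{ab}$ transform as a vector and a
tensor under the same complex rotation. The relation
\begin{equation}
\Q_{ab}=M\zeta^{-3}(\delta_{ab}-3n_an_b)
\label{Q}
\end{equation}
holds for Carter's observer, for whom $\bm n=(1,0,0)$. It therefore holds
for every observer, which completes the proof of Eq.~(\ref{newton}).

To compute $\J$, write $u=u_\parallel+u_\perp$, with $u_\parallel$ in the
$01$ plane and $u_\perp$ in the $23$ plane, and write $\bm n=\bm A+i\bm B$.
Then $A^2=-u_\parallel\cdot u_\parallel=(r^2+K)/\Sigma$ and
$B^2=u_\perp\cdot u_\perp=A^2-1$. A boost and a rotation within the two
planes bring $u$ to the form $|\bm A|e_0+|\bm B|e_3$, with
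$\bm A=|\bm A|e_1$ and $\bm B=-|\bm B|e_2$. Hence
\begin{equation}
\bm X\times\bm L=\Sigma\,\bm A\times\bm B
=-\Sigma\,(B^2u_\parallel+A^2u_\perp).
\end{equation}
With $P:=Er^2-C$ we have $\xi\cdot u_\parallel=-P/\Sigma$ and
$\xi\cdot u_\perp=P/\Sigma-E$. Therefore
\begin{equation}
\J=\xi\cdot(\bm X\times\bm L)=E(r^2+K)-P=EK+C.
\label{J}
\end{equation}
Equation (\ref{explicit}) follows from Eq.~(\ref{J}) and from the real and
imaginary parts of $\bm Z\cdot\bm Z=\zeta^2$, which are $X^2=r^2-y^2+K$ and
$\bm X\cdot\bm L=ry$.

\subsection{Rates}

At leading order the advanced time on the small horizon can be identified
with $\tau$. Define $I_c:=\re\,\varepsilon_{cab}\bar\Q_{ad}\dot\Q_{bd}$. For
a nonrotating hole, Eqs.~(8.38) and (8.39) of Ref.~\cite{poisson:04} read
\begin{equation}
\frac{dm}{d\tau}=\frac{16}{45}m^6|\dot\Q|^2,\qquad
\frac{d\bm j}{d\tau}=\frac{32}{45}m^6\bm I,
\label{inputS}
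\end{equation}
where $|\Q|^2:=\Q_{ab}\bar\Q_{ab}$. For a rapidly rotating hole, Eqs.~(27a)
and (27b) of Ref.~\cite{cpy:16} read
\begin{subequations}
\label{inputK}
\begin{align}
\frac{dm}{d\tau}&=-\frac{8}{45}m^5\chi(1+3\chi^2)
\Bigl[\bm s\cdot\bm I
-\beta\re\,\bm s\cdot(\bar\Q\bm s\times\dot\Q\bm s)\Bigr],
\label{inputKm}\\
\frac{dj}{d\tau}&=-\frac{2}{45}m^5\chi\Bigl[8(1+3\chi^2)|\Q|^2
-3(4+17\chi^2)|\Q\bm s|^2+15\chi^2|\bm s\cdot\Q\bm s|^2\Bigr].
\label{inputKj}
\end{align}
\end{subequations}

Since $\dot{\bm Z}=\bm U$ is real, we have
$\dot\zeta=\bm n\cdot\bm U=\dot r+i\dot y$ and
\begin{equation}
\dot\Q_{ab}=-3M\zeta^{-4}H_{ab},\qquad
H_{ab}:=\dot\zeta\,(\delta_{ab}-5n_an_b)+n_aU_b+U_an_b.
\end{equation}
The contractions below use only $\bm n\cdot\bm n=1$,
$\bm n\cdot\bar{\bm n}=N$, and
$\bar{\bm n}\times\bm n=2i\,\bm X\times\bm L/\Sigma$. First,
\begin{equation}
|H|^2=2NU^2+(25N^2-1)|\dot\zeta|^2-20N\re\dot\zeta^2
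=2NU^2+p_-\dot r^2+p_+\dot y^2,
\end{equation}
so that $|\dot\Q|^2=18M^2V^2r^{-8}\GS$. Next,
$H\bar{\bm n}=\dot\zeta\bar{\bm n}+(\dot{\bar\zeta}-5N\dot\zeta)\bm n+N\bm U$,
and the $\delta_{ab}$ term of $\bar\Q_{ab}$ drops out of $\bm I$. Using
$\bar{\bm n}/\zeta=\bar{\bm Z}/\Sigma$, we get
\begin{equation}
\bm I=\frac{9M^2}{\Sigma^3}\re\Bigl\{\frac{\bar{\bm n}}{\zeta}\times
\bigl[(\dot{\bar\zeta}-5N\dot\zeta)\bm n+N\bm U\bigr]\Bigr\}
=\frac{9M^2}{\Sigma^4}\,\bm T.
\end{equation}
In the same way,
\begin{equation}
\re\,\bm s\cdot(\bar\Q\bm s\times\dot\Q\bm s)
=\frac{9M^2}{\Sigma^3}\re\Bigl\{\frac{\bar q}{\zeta}\,\bm s\cdot
\Bigl(\bar{\bm n}\times\bigl[(\bm s\cdot\bm U-5q\dot\zeta)\bm n
+q\bm U\bigr]\Bigr)\Bigr\}
=\frac{9M^2}{\Sigma^4}\,W.
\end{equation}
These results give Eqs.~(\ref{Schw}) and the expression for $\GM$.

For $\GK$, decompose $\Q=\Q_0+\Q_1+\Q_2$ into mutually orthogonal parts with
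azimuthal numbers $0$, $\pm1$, $\pm2$ about $\bm s$. Then
$|\Q_0|^2=\frac32|\bm s\cdot\Q\bm s|^2$ and
$|\Q_1|^2=2|\Q\bm s|^2-2|\bm s\cdot\Q\bm s|^2$. The bracket in
Eq.~(\ref{inputKj}) becomes $2(1+3\chi^2)[4|\Q_2|^2+(1-\beta)|\Q_1|^2]$.
Put $\bm n=q\bm s+\bm n_\perp$ in Eq.~(\ref{Q}), and note that
$|\bm n_\perp|^2=N-|q|^2$ and $\bm n_\perp\cdot\bm n_\perp=1-q^2$. This gives
\begin{equation}
|\Q_1|^2=\frac{18M^2}{\Sigma^3}|q|^2\bigl(N-|q|^2\bigr),\qquad
|\Q_2|^2=\frac{9M^2}{\Sigma^3}
\Bigl[\bigl(N-|q|^2\bigr)^2-\tfrac12|1-q^2|^2\Bigr].
\end{equation}
Thus $4|\Q_2|^2+(1-\beta)|\Q_1|^2=18M^2r^{-6}\GK$, which establishes
Eqs.~(\ref{Kerr}) and shows that $\GK\ge0$.

Let $G$ generate rotations about $\bm s$, so that $|G\Q_k|=k|\Q_k|$. The
bracket in Eq.~(\ref{inputKm}) equals $9M^2Vr^{-7}\GM$. It can also be
written as
\begin{equation}
\tfrac12\re\,\bigl[G\bar\Q_2+(1-\beta)G\bar\Q_1\bigr]_{ab}\,\dot\Q_{ab}.
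\end{equation}
The Cauchy-Schwarz inequality and $(1-\beta)^2\le1-\beta$ now yield
Eq.~(\ref{boundM}).

\subsection{Nonplunging orbits}

At periapsis $R(r_p)=0$, $R'(r_p)\ge0$, and $P>0$. Let
$\eta:=\sqrt{(r_p^2+K)/\Delta}$, with $\Delta$ evaluated at $r_p$. The first
condition gives $P=\Delta\eta$, and the second becomes
\begin{equation}
2Er_p\eta\ge(r_p-M)\eta^2+r_p.
\label{peri}
\end{equation}
Hence $\eta<2Er_p/(r_p-M)$. Because $\Delta\le(r_p-M)^2$, we obtain
$r_p^2+K=\Delta\eta^2<4E^2r_p^2$. Along the whole orbit, therefore,
\begin{equation}
N\le1+2K/r_p^2<8E^2-1.
\label{Nbound}
\end{equation}
Equation (\ref{peri}) also gives
\begin{equation}
2r_p(E\eta-1)\ge(r_p-M)\eta^2-r_p\ge\frac{r_p^2+K}{r_p-M}-r_p>0.
\end{equation}
By Eq.~(\ref{J}), $\J=\Delta\eta(E\eta-1)$, so $\J>0$ as claimed.

We also need the roots of $R$. With $\epsilon:=1-E^2$, Eqs.~(\ref{geo})
expand to
\begin{equation}
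R=-\epsilon r^4+2Mr^3-br^2+2MKr-D,\qquad
\Theta=D-by^2+\epsilon y^4,
\end{equation}
where $b:=K+a^2+2EC$ and $D:=a^2K-C^2$. The constant $D$ is $a^2$ times the
usual second form of Carter's constant, so $D\ge0$ when $\epsilon>0$
\cite{carter:68}. If $\epsilon\le0$ and $D<0$, then $\Theta\ge0$ requires
$b<0$, and $R$ has no positive root. Thus $D\ge0$ on all nonplunging orbits.

We now have $R(0)\le0$, $R(M)\ge0$, and $R(r_p)=0\le R'(r_p)$. The value
$R(M)$ vanishes only if $a=M$, in which case $M$ is a double root. These
signs lead to the familiar factorization \cite{wilkins:72,compere:22}
\begin{equation}
R=(c-\epsilon r)(r-r_2)(r-r_3)(r-r_4),\qquad
0\le r_4\le M\le r_3\le r_2=r_p,
\label{factor}
\end{equation}
with $c-\epsilon r\ge0$ on the orbit. Let $\sigma_1,\sigma_2,\sigma_3$ be the
elementary symmetric polynomials of $r_2,r_3,r_4$. Comparing coefficients,
\begin{equation}
c=2M-\epsilon\sigma_1,\qquad b=c\sigma_1+\epsilon\sigma_2,\qquad
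2MK=c\sigma_2+\epsilon\sigma_3,\qquad D=c\sigma_3.
\label{vieta}
\end{equation}
If $\epsilon\le0$, then $b=2M\sigma_1-\epsilon(\sigma_1^2-\sigma_2)>0$. If
$\epsilon>0$, then $b\ge\epsilon(r_2\sigma_1+\sigma_2)>3\epsilon M^2$. In both
cases $\Theta$ decreases strictly with $y^2$ on the physical range
$y^2\le a^2$. Consequently $\Theta\le D$, and $y$ oscillates between simple
turning points $\pm y_0$, or vanishes identically if $D=0$.

\subsection{Bounds on the local rates}

Using $|1-q^2|\ge|1-|q|^2|$ and $1-\beta\le1$, we find
\begin{equation}
\GK\le\frac{r^6}{\Sigma^3}\bigl[2N^2-1-(3N-2)|q|^2\bigr]\le2N^2-1.
\label{GKN}
\end{equation}
Together with Eq.~(\ref{Nbound}), this proves Eq.~(\ref{boundK}).

Let $x_i:=r_i/r\in[0,1]$. From Eq.~(\ref{factor}) and $\Theta\le D$,
\begin{align}
\dot r^2+\dot y^2&\le\Bigl(\frac cr-\epsilon\Bigr)(1-x_2)(1-x_3)(1-x_4)
+\frac cr\,x_2x_3x_4\nonumber\\
&\le\frac cr-\epsilon(1-x_2)=2V^2-\epsilon(1+x_3+x_4)
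\le2V^2+3(E_*^2-1).
\end{align}
We also have $U^2\le E_*^2-1+2V^2$, $0<p_-\le p_+$, and $\Sigma\ge r^2$.
Inserting these inequalities and Eq.~(\ref{Nbound}) into Eq.~(\ref{Schw})
proves Eq.~(\ref{boundS}). For $E\le1$ we have $N_*=7$, and the bounds are
$\GS<14+1364=1378$ and $\GK<97$.

On a stable spherical orbit $r=r_2$ and $c=\epsilon r$. Equations
(\ref{vieta}) become
\begin{equation}
\epsilon=\frac{2V^2}{2+x_3+x_4}\ge\frac{V^2}{2},\qquad
\frac{K}{r^2}=\frac{x_3+x_4+2x_3x_4}{2+x_3+x_4}<1,\qquad
\frac{D}{r^4}=\epsilon x_3x_4\le\frac{V^2}{2}.
\end{equation}
Thus $N<3$, $U^2\le\frac32V^2$, and $\dot y^2\le\frac12V^2$. It follows that
$\GS<\frac92+71=\frac{151}{2}$ and $\GK<17$.

To show that the bounds are sharp, take $a=M$, a radius $r>M$, and a number
$w>\frac43$, and choose
\begin{equation}
K=(w-1)r^2,\qquad 2E=\sqrt w+\frac{r-M}{r\sqrt w},\qquad
C=Er^2-r(r-M)\sqrt w.
\label{family}
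\end{equation}
Substitution gives $R=R'=0$ and $R''=2(r-M)[(w-2)r+(r-M)/w]$ at this radius.
As $r\to M$,
\begin{equation}
E^2\to w/4,\qquad K\to(4E^2-1)M^2,\qquad C\to EM^2,\qquad
D\to(3E^2-1)M^4>0.
\end{equation}
For $r$ near $M$, Eq.~(\ref{family}) therefore describes a spherical orbit
that crosses the equator. It is bound if $w<4$ and stable if $w<2$. Orbits
of this type near an extremal horizon are classified in
Ref.~\cite{compere:20}. At an equatorial crossing,
\begin{equation}
V\to1,\qquad N\to8E^2-1,\qquad U^2\to E^2+1,\qquad \dot y^2\to3E^2-1.
\end{equation}
Choose $\bm s$ along $\bm X\times\bm L$ at the crossing, so that $q=0$. For
$E\ge1$ the two sides of Eqs.~(\ref{boundS}) and (\ref{boundK}) then have
the same limits. Letting $w\to4$ and $w\to2$ from below gives the last two
rows of Table~\ref{tab}. For $w\to4$ and the same $\bm s$ we also have $W=0$,
and $|\GM|\to\sqrt2\,(14/\sqrt3+144\sqrt3)=446\sqrt6/3$.

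\subsection{Bound on the mean rate}

We now prove Eq.~(\ref{mean}). Here $\epsilon>0$, and we choose the unit of
length so that $r_p=1$. The quantity to be averaged is
\begin{equation}
{\cal F}:=\frac{\GS}{r^9}=\frac{NU^2}{M\Sigma^4}
+\frac{p_-R+p_+\Theta}{2M\Sigma^6}.
\end{equation}
We use Mino time $\lambda$, defined by $d\tau=\Sigma\,d\lambda$
\cite{mino:03}, in which $y$ is periodic. Our plan is to bound
$\Sigma({\cal F}-\Gamma_*)$ by a function of $y$ alone, whose integral over
a period is not positive. Resonances with the radial motion then play no
role.

\emph{Polar motion.} Equations (\ref{vieta}) give $K\le\sigma_2\le3$ and
$b\le2M\sigma_1\le6M$. Moreover $c\ge\epsilon$, $\sigma_1\ge1$, and
$3\sigma_3\le\min(\sigma_1,\sigma_2)$. At $y^2=\frac13$, therefore,
\begin{equation}
\Theta=c\bigl(\sigma_3-\tfrac13\sigma_1\bigr)
+\epsilon\bigl(\tfrac19-\tfrac13\sigma_2\bigr)
\le\epsilon\bigl(\sigma_3-\tfrac13\sigma_2-\tfrac13\sigma_1+\tfrac19\bigr)<0.
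\end{equation}
Hence $y_0^2\le\frac13$, and on the orbit
\begin{equation}
\Theta=(y_0^2-y^2)(b-\epsilon y_0^2-\epsilon y^2)\le6M(y_0^2-y^2).
\label{Theta}
\end{equation}

\emph{Removal of $r$.} Let $S:=1+y^2\le\Sigma$. Both
$N+1=2(r^2+K)/\Sigma$ and $r/\Sigma$ are nonincreasing in $r$, because
$y^2\le K$ and $|y|<1\le r$. Thus $N\le8/S-1$ and $U^2\le2M/S$. The first
and last terms of $\Sigma{\cal F}$ add up to at most
\begin{equation}
S{\cal F}_1:=g_1(S)+3(y_0^2-y^2)\,g_2(S),\qquad
g_1:=\frac{16}{S^5}-\frac{2}{S^4},\qquad
g_2:=\frac{1600}{S^7}-\frac{240}{S^6}+\frac{4}{S^5}.
\end{equation}
The functions $g_1$ and $g_2$ are positive and decreasing on
$1\le S\le\frac43$.

For the radial term, let $\bar x:=\frac12(x_3+x_4)$. From $K\le\sigma_2$ we
get $N\le1+6\bar x$, and so
\begin{equation}
p_-(1-x_3)(1-x_4)\le25\bigl[(1+6\bar x)(1-\bar x)\bigr]^2
\le25\Bigl(\frac{49}{24}\Bigr)^2<105.
\end{equation}
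Since $c-\epsilon r\le2M$, it follows that
\begin{equation}
\frac{p_-R}{2M\Sigma^5}\le\frac{105\,(1-1/r)}{r^7}\le\Gamma_*(r^2-1)
=\Gamma_*(\Sigma-S).
\end{equation}
Adding the three terms gives
\begin{equation}
\Sigma({\cal F}-\Gamma_*)\le S({\cal F}_1-\Gamma_*).
\label{reduce}
\end{equation}
If $y\equiv0$, then ${\cal F}_1=14$ and we are done.

\emph{The polar average.} Otherwise put $y=y_0\sin\psi$. By
Eq.~(\ref{Theta}), $d\lambda=d\psi/\sqrt{b-\epsilon y_0^2-\epsilon y^2}$. The
weight $d\lambda/d\psi$ increases with $y^2$, while ${\cal F}_1$ decreases.
Chebyshev's integral inequality, applied with the measure $S\,d\psi$, gives
\begin{equation}
\frac{\oint S{\cal F}_1\,d\lambda}{\oint S\,d\lambda}\le
\frac{\oint S{\cal F}_1\,d\psi}{\oint S\,d\psi}=:G_1(z)+G_2(z),\qquad
z:=3y_0^2\le1.
\end{equation}
With $\langle\cdot\rangle_\psi$ the uniform average over $\psi$, the two
contributions are
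\begin{equation}
G_1(z)=\frac{\langle g_1\rangle_\psi}{1+z/6},\qquad
G_2(z)=\frac{6}{\pi(1+z/6)}\int_0^{y_0}\sqrt{y_0^2-y^2}\;g_2(1+y^2)\,dy.
\end{equation}

At $z=1$ we have $3(y_0^2-y^2)=4-3S$, so that
\begin{equation}
G_1(1)+G_2(1)=\tfrac67\bigl(6400\mu_7-5760\mu_6+752\mu_5-14\mu_4\bigr),
\qquad
\mu_k:=\bigl\langle(1+\tfrac13\sin^2\psi)^{-k}\bigr\rangle_\psi.
\end{equation}
The $\mu_k$ are Laplace integrals for Legendre polynomials. They satisfy
$\mu_1=\sqrt3/2$ and $8k\mu_{k+1}=7(2k-1)\mu_k-6(k-1)\mu_{k-1}$, whence
\begin{equation}
(\mu_4,\mu_5,\mu_6,\mu_7)=\frac{\sqrt3}{2}\Bigl(\frac{707}{2^{10}},\
\frac{20387}{2^{15}},\ \frac{148281}{2^{18}},\ \frac{2174919}{2^{22}}\Bigr).
\end{equation}
Substitution gives $G_1(1)+G_2(1)=\Gamma_*$.

It remains to show that $z=1$ is the maximum. We have
$y_0^2-y^2\le z(\frac13-y^2)$ and $\sqrt z\le\frac12(1+z)$, so
\begin{equation}
G_2(z)\le\frac{7\sqrt z}{6+z}\,G_2(1)
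\le\Bigl[1-\frac5{14}(1-z)\Bigr]G_2(1).
\end{equation}
From $g_1\le14$ and $|g_1'|\le80$ we get
$|G_1'|\le\frac{80}{6}+\frac{14}{6}<16$, and also
$G_2(1)\ge\Gamma_*-14>370$. Therefore
\begin{equation}
G_1(z)+G_2(z)\le\Gamma_*
-\Bigl(\frac5{14}\cdot370-16\Bigr)(1-z)\le\Gamma_*.
\end{equation}
By Eq.~(\ref{reduce}), the integral $\int({\cal F}-\Gamma_*)\,d\tau$ is then
bounded above uniformly in time, which proves Eq.~(\ref{mean}).

On the bound orbits of Eq.~(\ref{family}), with $r\to M$ followed by $w\to4$,
we have $\dot r=0$, $\epsilon\to0$, $K\to3$, and $\Theta\to2-6y^2$. Every
inequality used to bound the average becomes an equality in this limit, so
$\Gamma_*$ is the best constant.

\subsection{Special cases}

On a circular equatorial orbit Eq.~(\ref{newton}) reduces to
$\ddot{\bm X}=-M\bm X/r^3$. The vector $\bm X$ rotates uniformly at the rate
$V^3/M$, and $X^2=(1+k)r^2$ with $k:=K/r^2$. Hence $U^2=(1+k)V^2$ and
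$N=1+2k$. For $\bm s$ along $\bm L$ we have $q=i\sqrt k$, and
\begin{equation}
\GS=(1+k)(1+2k),\qquad \GK=\GM=\GS-\beta k(1+k).
\label{circular}
\end{equation}
Inserting $k=V^2(1-\Xi V)^2/(1-3V^2+2\Xi V^3)$, with $\Xi\to-\Xi$ for
retrograde motion, reproduces the two relativistic factors of
Ref.~\cite{comeau:09}.

On the equatorial separatrix $r_4=0$ and $r_3=r_2$, and the apoapsis is
$c/\epsilon=r_2(1+e)/(1-e)$. Equations (\ref{vieta}) give
$K/r_2^2=(1+e)/(3-e)$, with no reference to $\Xi$. The orbit approaches the
circular orbit at $r_2$, so Eq.~(\ref{circular}) applies there and yields
Eq.~(\ref{separatrix}).

Two weak-field limits provide checks for noncircular motion. In the
Newtonian limit $\bm L$ and $y$ are negligible, and $N=1$. Equations
(\ref{Kerr}) reduce to
\begin{equation}
\frac{dj}{d\tau}=-\kappa\,(1-q^2),\qquad
\frac{dm}{d\tau}=-\kappa\,\frac{\bm s\cdot(\bm X\times\bm U)}{r^2},\qquad
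\kappa:=\frac85\frac{m^5M^2}{r^6}\chi(1+3\chi^2)(1-\beta q^2),
\end{equation}
in agreement with Eq.~(5) of Ref.~\cite{alvaro:26}.

For a distant flyby with impact parameter $b_0$, we may set $y=0$,
$r=b_0/\cos\psi$, and $U^2=E^2-1$. Then $\dot r=U\sin\psi$ and
$N=1+2U^2\cos^2\psi$. Integration of Eq.~(\ref{Schw}) gives
\begin{equation}
\delta m=\frac{32}{5}\frac{m^6M^2U}{b_0^7}\int_{-\pi/2}^{\pi/2}
\bigl(N+\tfrac12p_-\sin^2\psi\bigr)\cos^6\psi\,d\psi
=\frac{5\pi}{16}\frac{m^6M^2}{b_0^7}\sqrt{E^2-1}\,(21E^4-14E^2+1),
\end{equation}
which is the leading post-Minkowskian result of
Refs.~\cite{gr:20,jones:24}.

\begin{thebibliography}{99}
\bibitem{poisson:04} E. Poisson, Phys. Rev. D {\bf 70}, 084044 (2004).
\bibitem{cpy:13} K. Chatziioannou, E. Poisson, and N. Yunes,
Phys. Rev. D {\bf 87}, 044022 (2013), arXiv:1211.1686.
\bibitem{cpy:16} K. Chatziioannou, E. Poisson, and N. Yunes,
Phys. Rev. D {\bf 94}, 084043 (2016), arXiv:1608.02899.
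\bibitem{glr:21} W. D. Goldberger, J. Li, and I. Z. Rothstein,
JHEP {\bf 06} (2021) 053, arXiv:2012.14869.
\bibitem{saketh:23} M. V. S. Saketh, J. Steinhoff, J. Vines, and
A. Buonanno, Phys. Rev. D {\bf 107}, 084006 (2023), arXiv:2212.13095.
\bibitem{chiaramello:25} D. Chiaramello and R. Gamba,
Phys. Rev. D {\bf 111}, 024024 (2025).
\bibitem{alvaro:26} A. \'Alvaro-D\'iaz and G. Morras, arXiv:2606.11705.
\bibitem{gr:20} W. D. Goldberger and I. Z. Rothstein, arXiv:2007.00731.
\bibitem{jones:24} C. R. T. Jones and M. S. Ruf, arXiv:2310.00069.
\bibitem{bautista:24} Y. F. Bautista {\it et al.}, arXiv:2411.03382.
\bibitem{cipriani:26} A. Cipriani, F. Fucito, C. Heissenberg,
J. F. Morales, and R. Russo, arXiv:2602.05766.
\bibitem{bautista:26} Y. F. Bautista, M. Driesse, K. Haddad, and
G. U. Jakobsen, arXiv:2611.31377.
\bibitem{gamba:26} R. Gamba, D. Chiaramello, E. Shukla, and S. Albanesi,
arXiv:2603.28982.
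\bibitem{comeau:09} S. Comeau and E. Poisson,
Phys. Rev. D {\bf 80}, 087501 (2009), arXiv:0908.4518.
\bibitem{carter:68} B. Carter, Phys. Rev. {\bf 174}, 1559 (1968).
\bibitem{marck:83} J.-A. Marck, Proc. R. Soc. London A {\bf 385}, 431
(1983).
\bibitem{camilloni:23} F. Camilloni, G. Grignani, T. Harmark, R. Oliveri,
and M. Orselli, arXiv:2301.04879.
\bibitem{will:09} C. M. Will, Phys. Rev. Lett. {\bf 102}, 061101 (2009).
\bibitem{glampedakis:13} K. Glampedakis and T. A. Apostolatos,
arXiv:1301.3309.
\bibitem{eleni:20} A. Eleni and T. A. Apostolatos, arXiv:1912.03499.
\bibitem{poisson-vlasov:10} E. Poisson and I. Vlasov,
Phys. Rev. D {\bf 81}, 024029 (2010).
\bibitem{frolov:17} V. P. Frolov, P. Krtou\v{s}, and D. Kubiz\v{n}\'ak,
Living Rev. Relativ. {\bf 20}, 6 (2017).
\bibitem{compere:23} G. Comp\`ere, A. Druart, and J. Vines,
SciPost Phys. {\bf 15}, 226 (2023).
\bibitem{wilkins:72} D. C. Wilkins, Phys. Rev. D {\bf 5}, 814 (1972).
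\bibitem{compere:22} G. Comp\`ere, Y. Liu, and J. Long, arXiv:2106.03141.
\bibitem{compere:20} G. Comp\`ere and A. Druart,
Phys. Rev. D {\bf 101}, 084042 (2020).
\bibitem{mino:03} Y. Mino, Phys. Rev. D {\bf 67}, 084027 (2003).
\end{thebibliography}
\end{document}
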